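\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{opb}[theorem]{Open Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\own}{own}
\DeclareMathOperator{\up}{up}

\begin{document}

\title{Thick Substitutions and Sofic Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorem of Fernique and Ollinger states that a connecting and consistent combinatorial substitution has a sofic limit set.
We replace both hypotheses by weaker ones which are optimal: a growing substitution satisfies them if and only if all its colorings have sofic limit sets.
In the plane a single condition remains, namely that a disc of radius $R$ meets $o(R)$ supertiles of high level.
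The same proof shows that, in every dimension $d\geq 2$, a self-affine substitution tiling space is sofic if and only if it has finite local complexity.
\end{abstract}

\maketitle

\section{Introduction}

A set of tilings is sofic when some finite set of decorated tiles produces exactly these tilings, once the decorations are erased.
This paper asks which substitutions give sofic sets.
The obstacle is one of bandwidth: each level of the hierarchy has its own constraints, and all of them must be checked by tiles which hold a bounded amount of information.

\medskip
Several sufficient conditions are known.
Mozes~\cite{SM} treated rectangular substitutions, Radin~\cite{Ra} the pinwheel, and Goodman-Strauss~\cite{GS} geometrical substitutions which have hereditary edges and are sibling-edge-to-edge.
Fernique and Ollinger~\cite{FO} considered combinatorial substitutions which are connecting and consistent.
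Vereshchagin~\cite{V1} later gave substitutions which satisfy their hypotheses but on which their construction fails.
He then proved that finite local complexity suffices for polygons in the plane which are inflated by a homothety and placed by translations~\cite{V2}.
For rectangular shapes, Mozes' theorem has also been extended to effective sequences of substitutions~\cite{AS}, and recently to growing alphabets with constraints at every level~\cite{CGPV}.
Here we give a condition which is both necessary and sufficient.

\medskip
A few words are needed to state it.
A combinatorial substitution replaces tiles by connected macro-tiles, which are glued along macro-facets in the way the tiles were glued along facets.
Its limit set consists of the tilings of $\R^d$ with an infinite sequence of preimages.
Such a tiling is partitioned into $n$-supertiles for every $n$, and the substitution is \emph{growing} if the size of these tends to infinity.
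Let $b(R)$ be the largest number of $n$-supertiles that a ball of radius $R$ can meet, for $n$ large.
A growing substitution always has $b(R)=O(R^{d-1})$, since these supertiles all cross the boundary of the ball.
We call a substitution \emph{thick} if $b(R)=o(R^{d-1})$.
We call it \emph{unfolded} if macro-tiles which touch come from tiles at a bounded distance; this always holds in the plane.
A \emph{coloring} of a substitution is any substitution with the same shapes and with colored tiles.

\begin{theorem}\label{th:main}
The limit set of a thick and unfolded combinatorial substitution is sofic.
Moreover, a growing combinatorial substitution is thick and unfolded if and only if all its colorings have sofic limit sets.
\end{theorem}

We shall see that connecting substitutions are thick and that consistent ones are unfolded.
The theorem of~\cite{FO} thus holds in its full stated generality, and consistency is not needed in the plane.
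The proof also applies to inflation rules, where it gives:

\begin{theorem}\label{th:inflation}
Let $d\geq 2$.
The tiling space of an inflation rule in $\R^d$ is sofic if and only if it has finite local complexity.
\end{theorem}

Compared with the theorem of~\cite{V2} on substitution tilings, this allows any dimension, any expanding linear map, fractal or disconnected tiles, and infinitely many orientations.

\medskip
Sections~\ref{sec:sofic} and~\ref{sec:substitution} contain the definitions.
Section~\ref{sec:simulation} reduces soficity to a routing problem, by a self-simulation in the spirit of~\cite{DRS,FO}.
Section~\ref{sec:proof} solves this problem and proves the positive results, and Section~\ref{sec:converse} proves the converse.
Section~\ref{sec:hypotheses} gives simple ways to check our two hypotheses.

\medskip
Our running example is the \emph{box substitution}, which replaces a unit cube by an $m_1\times\dots\times m_d$ box of unit cubes, tiles being placed by translations.

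\section{Sofic tilings}\label{sec:sofic}

Fix a closed group $\Gamma$ of isometries of $\R^d$ which contains the translations.
A \emph{prototile} is a nonempty compact set, equal to the closure of its interior, together with a name; distinct prototiles may have the same shape.
A \emph{tile} $t$ is a pair $(P,g_t)$, where $P$ is a prototile and $g_t\in\Gamma$ is the \emph{frame} of $t$; it occupies the set $g_tP$.
A \emph{tiling} is a set of tiles, over finitely many prototiles, which cover $\R^d$ and have disjoint interiors.
We write $\delta$ for the largest diameter of a prototile.
By comparing volumes, $O(R^d)$ tiles meet a ball of radius $R\geq1$, and $O(R^{d-1})$ tiles come within a given distance of its boundary.

\medskip
Two distinct tiles $s,t$ are \emph{neighbors} if they intersect.
Their \emph{contact} consists of their two prototiles and of $g_s^{-1}g_t$.
A set of tilings has \emph{finite local complexity} if finitely many contacts occur in it.
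Paths and distances between tiles refer to the graph of neighbors, which is connected and has bounded degree.
The \emph{$r$-patch} of $t$ is the set of tiles at distance at most $r$ from $t$, seen in the frame of $t$.
To \emph{label} tiles is to replace each prototile by finitely many copies, and to \emph{project} is to forget labels.

\begin{definition}
A set of tilings has \emph{finite type} if, for some $r\geq1$, it consists of all the tilings whose $r$-patches belong to a given finite list.
It is \emph{sofic} if it is the projection of a set of finite type.
\end{definition}

Soficity is preserved when one adds labels, imposes a condition on patches of a given radius, or projects.
By a diagonal argument, a sofic set is \emph{closed}: it contains any tiling all of whose patches occur in it.

\medskip
As in~\cite{FO}, polytopes are homeomorphic to closed balls, and a tiling by polytopes is \emph{face-to-face} if tiles meet only along entire faces.
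Each facet is then shared by exactly two tiles, which are called \emph{adjacent}.
A \emph{chain} is a sequence of successively adjacent tiles.
The tiles which meet a connected open set are connected by chains.
Hence neighbors are joined by chains of bounded length, and only finitely many contacts are possible.
The second part of the following standard lemma shows that our definition gives soficity in the sense of~\cite{FO}.

\begin{lemma}\label{lem:contacts}
A sofic set is the projection of the set of all labeled tilings whose contacts belong to some finite list.
If its tilings are face-to-face and $\Gamma$ consists of direct isometries, it is also the projection of the set of face-to-face tilings by finitely many tiles with decorated facets, decorations being required to agree on shared facets.
\end{lemma}

\begin{proof}
We can assume that the set has finite type.
Label each tile by its $r$-patch, and allow the contacts which then occur.
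Consider a labeled tiling with allowed contacts.
Each neighbor of a tile $t$ belongs to the patch announced by $t$.
Together with $t$ these neighbors cover a neighborhood of $t$, so there is no room for another announced neighbor, and the announced $1$-patch is the true one.
For $1\leq j<r$, the $(j+1)$-patch announced by $t$ is the union of the $j$-patches announced by its neighbors.
By induction all the announced patches are true.

For face-to-face tilings the same argument works with chains instead of paths, so that it suffices to restrict the pairs of adjacent tiles.
Take a model of each allowed pair.
Inside each facet shared by its two tiles, mark $d$ affinely independent points with nonzero numbers, never using a number twice.
Decorate each facet of a labeled prototile, in all possible ways, with the marks of a model in which the prototile takes part along this facet, and with $0$ elsewhere.
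A direct isometry is determined by the images of $d$ affinely independent points, so adjacent tiles with equal marks form an allowed pair.
Conversely, a tiling with allowed pairs is decorated by copying the marks of the models.
\end{proof}

\section{Combinatorial substitutions}\label{sec:substitution}

A \emph{step} is a triple $(T,T',p)$, where $T$ and $T'$ are tilings and $p:T\to T'$ is onto.
We call $T'$ the \emph{preimage}, $p(t)$ the \emph{parent} of $t$, and $t$ a \emph{child} of $p(t)$.

\begin{definition}
A \emph{hierarchy} of a set $S$ of steps is a sequence of steps $(T_n,T_{n+1},p)\in S$, $n\geq0$.
The tilings $T_0$ so obtained form the \emph{limit set} $\Lambda_S$.
A tile of $T_n$ has \emph{level} $n$, and its descendants in $T_0$ form an \emph{$n$-supertile}.
\end{definition}

\begin{definition}
Let $b_n(R)$ be the largest number of $n$-supertiles of a hierarchy which meet a ball of radius $R$.
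It does not increase with $n$; let $b(R)$ be its eventual value.
We say that $S$ is \emph{thick} if $b(R)=o(R^{d-1})$ as $R\to\infty$.
\end{definition}

\noindent We are mainly interested in the following steps, taken from~\cite{FO}.

\begin{definition}
A \emph{combinatorial substitution} $\sigma$ is a finite set of \emph{rules} $(P,Q,\gamma)$.
Here $P$ is a polytopal prototile; the \emph{macro-tile} $Q$ is a finite face-to-face arrangement of polytopal tiles, connected by chains; and $\gamma$ maps the facets of $P$ to disjoint nonempty sets of external facets of $Q$, the \emph{macro-facets}.

A \emph{step of $\sigma$} is a step between face-to-face tilings in which the children of each tile of $T'$ are identified, by an element of $\Gamma$, with the macro-tile of a rule for its prototile.
It is required that facets $f_1,f_2$ of two tiles of $T'$ coincide if and only if the corresponding macro-facets coincide in $T$.
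\end{definition}

In~\cite{FO}, $\Gamma$ is the group of direct isometries and tiles have neither names nor frames.
This case is included in ours: list each rule once for each choice of frames.
Note that a prototile may have several rules, and that macro-facets need not cover the boundary of a macro-tile.

\medskip
The \emph{address} of a tile of $T$ consists of the rule applied to its parent and of its position in the macro-tile of this rule.
By induction, supertiles are connected by chains, and adjacent tiles of $T_n$ have adjacent supertiles.

\begin{definition}
A combinatorial substitution is \emph{growing} if the least number of tiles of an $n$-supertile tends to infinity.
It is \emph{unfolded} if there is $L$ such that, in every hierarchy, neighbors have parents at distance at most $L$.
\end{definition}

A \emph{coloring} of $\sigma$ is a combinatorial substitution on labeled tiles whose rules project to rules of $\sigma$.
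Its hierarchies project to hierarchies of $\sigma$, so it is thick and unfolded whenever $\sigma$ is.

\medskip
For example, box substitutions are unfolded, and $b(R)$ has order $R^j$, where $j$ is the number of sides $m_i$ equal to $1$.
The $2\times2\times1$ box is thus thick, although its supertiles are flat.
The $2\times1$ box is not, so by Theorem~\ref{th:main} one of its colorings has a non-sofic limit set.
Its own limit set, the set of square grids, is sofic: this is why the converse must involve colorings.
The $1\times1$ box shows that it must also involve growth.

\section{Self-simulation}\label{sec:simulation}

We work with a class of steps which covers both theorems.
The \emph{code} of a step $(T,T',p)$ is the labeling of $T$ in which each tile $t$ shows the prototile of $p(t)$ and, for each neighbor $s$ (named by its contact with $t$), the isometry $g_{p(t)}^{-1}g_{p(s)}$.

\begin{definition}\label{def:local}
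A \emph{local substitution} is a set $S$ of steps, stable under moving either tiling by an element of $\Gamma$, in which finitely many contacts occur, and such that, for some $L$:
\begin{enumerate}
\item neighbors have parents at distance at most $L$, and tiles whose parents are equal or neighbors are at distance at most $L$;
\item in any hierarchy, if $s,t\in T_0$ and the tiles $p^n(s),p^n(t)$ are equal or neighbors, then $s$ and $t$ are joined by a path whose image under $p^n$ stays within distance $L$ of $p^n(s)$;
\item the set of codes of the steps of $S$ is sofic.
\end{enumerate}
\end{definition}

Suppose that both tilings of a step of $S$ bear labels from a finite alphabet.
The \emph{enriched code} is the code in which each tile also shows its own label and that of its parent.

\begin{lemma}\label{lem:transfer}
Let $S$ be a local substitution.
Any condition on the labeled $r$-patches of $t$ and $p(t)$ and on the parent map near $t$, imposed for every $t\in T$, defines a sofic set of enriched codes.
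The set $S^m$ of compositions of $m$ steps is a local substitution, with the same limit set as $S$.
\end{lemma}

\begin{proof}
Multiplying the isometries of the code along paths locates, relative to $p(t)$, the parents of the tiles near $t$.
By (1), each tile within distance $r\geq1$ of $p(t)$ has all its children within distance $rL$ of $t$.
Thus both the given condition and the agreement of siblings on the label of their parent can be read in bounded patches of the enriched code.
With (3), this gives the first claim.

Conditions (1) and (2) clearly pass to $S^m$.
By induction, the codes of $S^{m-1}$ are the projection of a set $Z$ of finite type.
By the first claim, the enriched codes of the steps of $S$ whose labeled preimage is in $Z$ form a sofic set.
The code of the composed step can be computed from their bounded patches, whence (3).
\end{proof}

We now describe the wires which transport information.
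A \emph{typed graph} is a directed graph without isolated nodes, each arc of which has a \emph{type}: a contact occurring in $S$, or one of the two symbols $\uparrow$ and $=$.
A \emph{$\theta$-wire} is a directed path whose first arc has type $\theta$ and whose other arcs have type $=$.
A \emph{subdivision} replaces each arc of type $\theta$ by a $\theta$-wire with new inner nodes.
The \emph{graph $H$ of a hierarchy} has the tiles of all levels as nodes.
It has an arc $s\to t$, typed by their contact, for each ordered pair of neighbors in some $T_n$, and an arc $t\to p(t)$ of type $\uparrow$ for each $t$.

\begin{definition}
A \emph{network} on a tiling is a typed graph whose nodes are placed on tiles, the two ends of each arc being on equal or neighboring tiles.
The \emph{load} of a tile is the sum of the degrees of its nodes.
In a \emph{$K$-network}, loads are at most $K$, each tile $t$ has a distinguished node $o(t)$, and each ordered pair of neighbors $s,t$ gives an arc $o(s)\to o(t)$ typed by their contact.
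\end{definition}

Number the nodes on each tile.
A $K$-network is then described by giving, for each tile $t$, the number of $o(t)$ and the list of the arcs incident with the nodes on $t$.
This \emph{description} $a(t)$ belongs to a finite alphabet, and being a correct description is a local condition.

\begin{definition}\label{def:carry}
Let $N$ and $N'$ be $K$-networks on the tilings $T$ and $T'$ of a step.
We say that $N$ \emph{$\lambda$-carries} $N'$ if there is a map $h$ from the nodes of $N'$ to those of $N$ such that
\begin{enumerate}
\item for each $t\in T$, the nodes on $p(t)$ are sent within distance $\lambda$ of $t$;
\item for each arc $\alpha\to\beta$ of $N'$, of type $\theta$, there is a $\theta$-wire of length at most $\lambda$ from $h(\alpha)$ to $h(\beta)$;
\item for each $t\in T$, there is a $\uparrow$-wire of length at most $\lambda$ from $o(t)$ to $h(o(p(t)))$.
\end{enumerate}
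A hierarchy is \emph{$(K,\lambda)$-wired} if there are $K$-networks $N_n$ on the tilings $T_n$, each of which $\lambda$-carries the next, such that $N_0$ is a subdivision of $H$ in which each $t\in T_0$ is the node $o(t)$.
\end{definition}

\begin{proposition}\label{prop:simulation}
Let $S$ be a local substitution.
If there are $K$ and $\lambda$ such that all its hierarchies are $(K,\lambda)$-wired, then $\Lambda_S$ is sofic.
\end{proposition}

The wires will transport, among other things, the description of the wires of the higher levels.
This is not circular, because $K$ only counts wires, and the alphabet written on them is chosen afterwards.

\begin{proof}
Consider the steps of $S$ labeled by descriptions of $K$-networks $N$ and $N'$ such that $N$ $\lambda$-carries $N'$.
By condition (1) of Def.~\ref{def:carry}, the map $h$ can be recorded in finitely many additional labels on $T$, and all the requirements are then local.
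By Lemma~\ref{lem:transfer}, the enriched codes of these steps form a sofic set $Y$.
Lemma~\ref{lem:contacts} gives a finite set $C$ of labeled prototiles and a list of allowed contacts, whose tilings project onto $Y$.
Each $c\in C$ shows a description $\own(c)$ for its tile and a description $\up(c)$ for the parent.

Each type $\theta$ defines a relation $\rho_\theta$ on $C$.
The relation $\rho_=$ is equality.
We put $(c,c')\in\rho_\uparrow$ if $\up(c)=\own(c')$.
For a contact $\theta=(P,P',g)$, we put $(c,c')\in\rho_\theta$ if $c,c'$ are copies of $P,P'$ and the contact $(c,c',g)$ is allowed.
A \emph{solution} of a $K$-network is a map $x$ from its nodes to $C$ such that
$$
(x(\alpha),x(\beta))\in\rho_\theta
\qquad\text{and}\qquad
\own(x(o(t)))=a(t)
$$
for each arc $\alpha\to\beta$ of type $\theta$ and each tile $t$.
A $K$-network with a solution amounts to a finite labeling subject to local conditions.
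The set $X$ of tilings which admit one is therefore sofic.
We show that $X=\Lambda_S$.

\smallskip
\noindent\emph{First inclusion.}
Let $x$ be a solution of a $K$-network $N$ on $T$.
The labeling $t\mapsto x(o(t))$ has allowed contacts, so it projects to an element of $Y$.
This element describes a step $(T,T',p)\in S$ and two networks, the first of which is $N$.
Let $N'$ be the second, and let $h$ be as in Def.~\ref{def:carry}.
By condition (2), $x\circ h$ respects the arcs of $N'$.
By condition (3), $\own(x(h(o(p(t)))))=\up(x(o(t)))$, which is the description of $N'$ at $p(t)$.
Hence $x\circ h$ is a solution of $N'$, and $T'\in X$.
Iterating gives $T\in\Lambda_S$.

\smallskip
\noindent\emph{Second inclusion.}
Take a hierarchy and its networks $N_n$.
For each $n$, the enriched code given by $N_n$ and $N_{n+1}$ is in $Y$; lift it to a labeling $T_n\to C$ with allowed contacts.
Together these labelings respect all the arcs of $H$.
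Giving to the inner nodes of each wire the value of its last node yields a solution of $N_0$.
Thus $T_0\in X$.
\end{proof}

\section{Proof of soficity}\label{sec:proof}

We first show that thick local substitutions have sofic limit sets.
We then check that the substitutions of Theorems~\ref{th:main} and~\ref{th:inflation} are local.

\subsection{Routing}
Thickness allows us to halve the load of a network by moving it down several levels.
We use random routes, an idea which goes back to Valiant~\cite{Va}, and the local lemma, whose use in routing goes back to~\cite{LMR}.
This lemma~\cite{EL} says that finitely many events of probability at most $q$ can be avoided simultaneously if each is independent of the family of all but at most $1/(4q)$ of them.

\begin{lemma}\label{lem:routing}
Let $S$ be a thick local substitution.
There are $m$ and $\lambda$ such that the following holds for every $\Delta$, every $K$ large enough in terms of $\Delta$, and every hierarchy.
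Any network on $T_m$ with degrees at most $\Delta$ and loads at most $K$ has a subdivision which is a network on $T_0$ with loads at most $K/2$.
Its wires have length at most $\lambda$ and, for each $t\in T_0$, the nodes coming from $p^m(t)$ lie within distance $\lambda$ of $t$.
\end{lemma}

\begin{proof}
The constants $c_1,c_2$ below depend only on $S$.
We draw the subdivision on the grid $\Z^d$.
To transfer it to $T_0$, send each point to a tile containing it, and each edge to a simple path of tiles which meet this edge.
This multiplies lengths and the largest load by at most a constant $c_1$.

\smallskip
\noindent\emph{Itineraries.}
Let $R\geq\delta$ and $m$ be integers, chosen below.
Cut the space into \emph{blocks} $Ru+[0,R)^d$, $u\in\Z^d$.
Give each tile of $T_m$ a \emph{home} block which meets its supertile.
Let $s',t'\in T_m$ be equal or neighbors.
Condition (2) of Def.~\ref{def:local} gives a path in $T_0$ from a tile meeting the home of $s'$ to a tile meeting the home of $t'$, with ancestors within distance $L$ of $s'$.
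Join points of its successive tiles by segments, starting and ending in the two homes.
Among the blocks whose closures meet this broken line, choose a sequence $u_0,\dots,u_q$ of distinct blocks, successive ones sharing a facet, from the home of $s'$ to that of $t'$.
This is the \emph{itinerary} of all the arcs from $s'$ to $t'$.
Its length is bounded in terms of $m$.

Put $B=b_m((\sqrt d+1)R)$.
If the itinerary contains the block $u$, then $s'$ is within distance $L$ of a tile whose supertile meets the ball of center $Ru$ and radius $(\sqrt d+1)R$.
Each block is thus in the itinerary of at most $c_2BK$ arcs.
By thickness we can fix $R$, and then $m$, such that
\begin{equation}\label{eq:choice}
8d\,c_2BR^{1-d}\leq\frac1{4c_1}.
\end{equation}

\smallskip
\noindent\emph{Random routes.}
Give the nodes $\alpha$ independent uniform offsets $\xi_\alpha\in\{0,\dots,R-1\}^d$.
Place $\alpha$ at $Ru+\xi_\alpha$, where $u$ is the home of its tile.
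Draw an arc $\alpha\to\beta$ in two parts.
The first goes by straight segments through $Ru_0+\xi_\alpha,\dots,Ru_q+\xi_\alpha$.
The second goes on to $Ru_q+\xi_\beta$ by correcting the coordinates one after the other.
(If both parts are trivial, keep a single arc.)
Whatever the offsets, the claims on lengths and distances hold for some $\lambda$ depending only on $S$, $R$ and $m$.

Fix $z\in\Z^d$.
An arc can visit $z$ only if the block of $z$ is in its itinerary.
Each part is a simple path, so the arc adds at most $4$ to the load of $z$.
A part can visit $z$ while moving in a given direction only if $d-1$ independent uniform coordinates take prescribed values.
The arc thus visits $z$ with probability at most $2dR^{1-d}$.
By~\eqref{eq:choice}, the expected load of $z$ is at most $K/(4c_1)$.

Arcs without a common node are drawn independently, so the variance of this load is at most $16\cdot2\Delta\cdot c_2BK$.
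By Chebyshev's inequality, the load exceeds $K/(2c_1)$ with probability $O(1/K)$.
This event depends only on the offsets of nodes whose homes are within a distance of $z$ which is bounded independently of $K$.
It is therefore independent of all but a bounded number of the analogous events.
For $K$ large, the local lemma avoids any finite set of these events.
Each depends on finitely many offsets, so by compactness all of them can be avoided.
\end{proof}

\subsection{Wiring a hierarchy}

\begin{proposition}\label{prop:local}
The limit set of a thick local substitution $S$ is sofic.
\end{proposition}

\begin{proof}
Take $m$ and $\lambda$ from Lemma~\ref{lem:routing}.
By Prop.~\ref{prop:simulation}, it suffices to find $K$ such that every hierarchy $(T_k)$ of $S^m$ is $(K,\lambda)$-wired.
The graphs $H$ of these hierarchies have degrees bounded by some $\Delta$, and so do their subdivisions.
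Let $H_k^n$ be the part of $H$ induced on the levels $k$ to $n$.

For fixed $n$, we build $K$-networks $N_k^n$ on $T_k$ which subdivide $H_k^n$, for $k=n,\dots,0$.
Start with $H_n^n$, each tile being its own distinguished node.
Given $N_{k+1}^n$, move it to $T_k$ by Lemma~\ref{lem:routing}.
Then add the nodes $o(t)$ for $t\in T_k$, the arcs between them, and a $\uparrow$-wire along a shortest path from each $o(t)$ to the node $p(t)$.
These wires have length at most $\lambda$, so the additions increase the loads by at most some $K_0$ independent of $K$.
Fix $K\geq2K_0$ large enough for the lemma.
The loads are then at most $K/2+K_0\leq K$, and $N_k^n$ $\lambda$-carries $N_{k+1}^n$.

Now let $n$ tend to infinity.
For a given arc of $H$ and a given $k$, there are finitely many possibilities, independently of $n$, for the wire which represents it in $T_k$ and for the map $h$ from its wire in $T_{k+1}$.
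Along a subsequence, each of these choices is eventually constant.
The limit wires form networks $N_k$.
Their loads are at most $K$, since any finite set of their wires appears in some $N_k^n$.
Each $\lambda$-carries the next, and $N_0$ subdivides $H$.
\end{proof}

\subsection{Combinatorial substitutions}
The first sentence of Theorem~\ref{th:main} follows from Prop.~\ref{prop:local} and the next result.
It takes the place of consistency, by showing that the existence of a preimage can be certified locally.

\begin{proposition}
An unfolded combinatorial substitution has the same hierarchies as some local substitution.
\end{proposition}

\begin{proof}
Let $L$ witness that $\sigma$ is unfolded, and let $S$ consist of the steps of $\sigma$ in which neighbors have parents at distance at most $L$.
The hierarchies are unchanged.
Neighbors are joined by chains of bounded length, supertiles are connected, and adjacent tiles have adjacent supertiles.
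This gives conditions (1) and (2) of Def.~\ref{def:local}, with a larger constant.

For (3), we show that the set $Z$ of codes, further labeled by addresses, has finite type.
Let $r$ be large, and let $T$ be a labeled tiling all of whose $r$-patches occur in $Z$.
Around each tile, $T$ thus agrees with a step of $S$, which we call a \emph{model}.
The addresses partition $T$ into macro-tiles.
Let $G$ be the graph in which two macro-tiles are linked if they share a macro-facet.
Macro-tiles which touch are at a bounded distance in $G$, as one sees in a model, so $G$ is connected.

The code assigns an isometry $\chi(s,t)$ to any two neighbors; put $\chi(t,t)=1$.
We have $\chi(s,t)\chi(t,u)=\chi(s,u)$ whenever $s,t,u$ have a common point.
Since tiles are connected and $\R^d$ is simply connected, the nerve of $T$ is simply connected.
Hence there are $g'_t\in\Gamma$ with $\chi(s,t)=(g'_s)^{-1}g'_t$.
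The frame $g'_t$ is the same for all the tiles $t$ of a macro-tile $Q$.
With the prototile given by the code, it defines a tile $t_Q$.
Near $Q$, these tiles are those of the preimage in a model, suitably moved.
We must show that they form a single tiling.

For an open ball $U$ of radius at most $1$, let $G(U)$ be the subgraph induced on the $Q$ such that $t_Q$ meets $U$.
Take such a $Q$ and a model around it.
The tiles of the preimage in this model which meet $U$ are boundedly many, and are connected by chains.
As $r$ is large, their macro-tiles and all the macro-tiles linked to them lie in the region where the model agrees with $T$.
The component of $Q$ in $G(U)$ therefore corresponds bijectively to these tiles.

It follows that, for balls $V\subset U$, each component of $G(U)$ contains exactly one component of $G(V)$.
The components of the graphs $G(U)$ are thus the local sheets of a covering space of $\R^d$, and this covering is trivial.
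A macro-tile $Q$ selects a sheet over each ball which meets $t_Q$.
It is always the same global sheet, because $t_Q$ is connected, and linked macro-tiles select the same one.
As $G$ is connected, there is only one sheet.

So, for each $U$, the tiles $t_Q$ which meet $U$ are exactly those of one model, each occurring once.
They therefore form a face-to-face tiling, whose facets coincide exactly when the macro-facets do, and in which neighbors of $T$ have parents at distance at most $L$.
Hence $T\in Z$.
\end{proof}

\subsection{Inflation rules}
Let $\varphi$ be a linear map whose eigenvalues have modulus greater than $1$ and such that $\varphi\Gamma\varphi^{-1}=\Gamma$.
An \emph{inflation rule} $\omega$ assigns to each of finitely many prototiles $P$ a finite set $\omega(P)$ of tiles with disjoint interiors and union $\varphi(P)$.
It acts on tiles by $\omega(P,g)=\varphi g\varphi^{-1}\omega(P)$.
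Its \emph{tiling space} $X_\omega$ consists of the tilings each finite subset of which lies in some $\omega^n(t)$.

\begin{proposition}\label{prop:inflation}
Let $d\geq2$ and let $X$ be sofic.
The set $\Lambda_\omega(X)$ of the tilings $T_0$ which begin a sequence $T_0,T_1,\dots\in X$ with $\omega(T_{n+1})=T_n$ is sofic.
\end{proposition}

\begin{proof}
This is the limit set of the steps $(\omega(T'),T',p)$ with both tilings in $X$, where either tiling may be moved by $\Gamma$.
Condition (1) of Def.~\ref{def:local} is clear.
For (2), use the tiles which meet a segment from $s$ to $t$: their ancestors meet its image under $\varphi^{-n}$, which has length at most $2\delta$.

For (3), label each tile of $T$ by its address, which determines its parent.
One checks locally that the addresses partition $T$ into sets $\omega(t')$.
The tiles $t'$ then form a tiling $T'$, whose bounded patches can be read in bounded patches of $T$.
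With further labels for each tile and for its parent, one can thus check locally that $T$ and $T'$ are in $X$, and compute the code.

Finally, $\varphi^{-n}$ eventually shrinks a ball of radius $R$ to diameter less than $1$.
So $b(R)$ is bounded, and it is $o(R^{d-1})$ because $d\geq2$.
Prop.~\ref{prop:local} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:inflation}]
A sofic set has finite local complexity by definition.
Conversely, assume that $X_\omega$ has finite local complexity.
The set $X$ of tilings whose $1$-patches all occur in $X_\omega$ then has finite type.
We show that $X_\omega=\Lambda_\omega(X)$, by the argument of~\cite[Section~2]{V2}.

Let $T\in X_\omega$.
Exhaust $T$ by finite subsets, and embed each of them in some $\omega^n(t)$ with $n\geq1$.
A tile has finitely many possible parents, so along a subsequence the parent of each tile is eventually constant.
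These parents form a tiling $T'\in X_\omega$ with $\omega(T')=T$.
Iterating gives $T\in\Lambda_\omega(X)$.

Now let $(T_n)$ be as in Prop.~\ref{prop:inflation}, and let $F\subset T_0$ be finite.
There is $\varepsilon>0$ such that each of the finitely many $1$-patches of $X$ covers the $\varepsilon$-neighborhood of its central tile.
For $n$ large, $\varphi^{-n}$ shrinks $F$ to diameter less than $\varepsilon$, so $F$ lies in the image under $\omega^n$ of a $1$-patch of $T_n$.
This patch lies in some $\omega^k(t)$, and $F\subset\omega^{n+k}(t)$.
\end{proof}

\section{Proof of the converse}\label{sec:converse}

Let $\sigma$ be a growing combinatorial substitution.
We define one coloring $\hat\sigma$, and show that its limit set is sofic only if $\sigma$ is unfolded and thick.
This completes the proof of Theorem~\ref{th:main}.

\subsection{The coloring}
The idea is to let every tile of every level choose a bit, and to display this bit at two places of level $0$.

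\medskip
Let $k$ be such that all $k$-supertiles have at least two tiles.
Number the tiles of each macro-tile, and let $M$ be their largest number.
A \emph{message} consists of an address, a bit, and a list of $M$ bits.
A \emph{color} is a triple $(\mu,v,w)$, where $\mu$ is a message, called the message of the tile, and $v,w$ are words of at most $k$ messages.
The rules of $\hat\sigma$ are all the rules of $\sigma$ in which the parent has a color $(\mu,v,w)$ and its $q$ children have colors $(\mu_i,v_i,w_i)$ such that
\begin{enumerate}
\item $\mu_i$ contains the address of the $i$-th child, and its bit is the $i$-th bit of the list of $\mu$;
\item if $q=1$, then $v_1=\mu v$ and $w_1=w$;
\item if $q\geq2$, then $w_1=w$, $w_2=\mu v$, and all the other words $v_i,w_i$ are empty.
\end{enumerate}
The message of a tile $u$ thus descends through only children, takes the second child at the first branching, and takes first children from then on.
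It is displayed in the color of a tile $z(u)$ of the supertile of $u$.
This tile, and the place of the message in its color, depend only on the rules of $\sigma$ applied to $u$ and to its descendants.

\medskip
Fix a hierarchy of $\sigma$.
Any assignment of bits to its tiles lifts it to a hierarchy of $\hat\sigma$.
Indeed, (1) determines the messages, lists being padded with zeros, and (2)--(3) determine the words, if $w$ is taken empty along any infinite ascending line of first children.
No word is too long, by the choice of $k$.
The colorings of $T_0$ so obtained are called \emph{lifts}; they differ only in their bits.
In a lift, the bit of $u$ has \emph{two copies}: one in the message of $u$, at $z(u)$, and one in the message of $p(u)$, at $z(p(u))$.

\begin{lemma}\label{lem:copies}
If a tiling of $\Lambda_{\hat\sigma}$ differs from a lift only in its bits, then the two copies of the bit of each tile $u$ agree in it.
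\end{lemma}

\begin{proof}
Take a hierarchy of $\hat\sigma$ above this tiling.
By rule (1), it suffices to show that it has the same supertiles and addresses as the fixed hierarchy.
Suppose that the tiles of levels at most $n$ of the two hierarchies correspond, with the same parent maps and addresses below level $n$, and with the same pairs of facets shared at level $n$.
Corresponding tiles of level $n$ display their messages at the same place, so they have the same address.
The address of a tile tells across which facets its siblings lie, and macro-tiles are connected.
Level $n$ is thus partitioned in the same way in both hierarchies.
Addresses also determine the macro-facets, hence the pairs of facets shared at level $n+1$.
This completes the induction.
\end{proof}

\subsection{First obstruction}
Assume that $\sigma$ is not unfolded.
Take lifts of hierarchies in which two neighbors $s_i,t_i$ have parents at distance at least $i$.
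Move them so that $s_i$ has the trivial frame, and extract a subsequence along which every patch of $s_i$, and the tile $t_i$, are eventually constant.
In the limit tiling, the addresses define macro-tiles.
Those of the two neighbors are not joined by any sequence of macro-tiles sharing macro-facets, since such a sequence would appear in almost all terms and bound the distance.
In any step of $\hat\sigma$, however, the macro-tiles are those given by the addresses, and they are so joined because the preimage is connected by chains.
Hence $\Lambda_{\hat\sigma}$ is not closed, and it is not sofic.

\subsection{Second obstruction}
Assume that $\sigma$ is not thick: there is $\eta>0$ such that $b(R)\geq\eta R^{d-1}$ for arbitrarily large $R$.
Mark a point in each prototile.
For a tile $u$ of any level, let $f(u)$ be the norm of the marked point of $z(u)$, and let $I(u)$ be the closed interval with ends $f(u)$ and $f(p(u))$.

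\begin{lemma}\label{lem:sphere}
For every integer $J$, there are $R\geq1$, a hierarchy and $r\in[R,2R]$ such that $r$ is interior to $I(u)$ for at least $J\eta R^{d-1}/2$ tiles $u$.
\end{lemma}

\begin{proof}
Write $B_R$ for the closed ball of radius $R$ centered at the origin.
Let $c$ be such that $B_{3R}$ contains at most $cR^d$ tiles for $R\geq1$.
Since $\sigma$ is growing, we can choose levels $0=n_0<\dots<n_J$ and numbers $1\leq D_0\leq\dots\leq D_J$ such that $n_j$-supertiles have diameter at most $D_j$ and, for $j<J$, $n_{j+1}$-supertiles have at least $4cD_j/\eta$ tiles.
Take $R\geq D_J$ with $b(R)\geq\eta R^{d-1}$.
Take $n\geq n_J$ so large that no $n$-supertile fits in $B_{2R}$, and a hierarchy in which at least $\eta R^{d-1}$ $n$-supertiles $W$ meet $B_R$.

Fix $j<J$ and one such $W$.
Let $V$ be an $n_{j+1}$-supertile in $W$ which meets $B_{2R}$, and let $\nu(W)$ be the number of these.
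Consider the tiles $u$ with level in $[n_j,n_{j+1})$ whose supertile lies in $V$.
The pairs $\{u,p(u)\}$ are the edges of a tree, so the union of the $I(u)$ is an interval.
Let $E(W)$ be the union of these $\nu(W)$ intervals.

Being connected, $W$ contains a point of any given norm $r\in[R,2R]$.
This point lies in the supertile of a tile $u$ of level $n_j$, for which $f(u)\in E(W)$ and $|f(u)-r|\leq D_j$.
So $E(W)\cap[R,2R]$ has length at least $R-2D_j\nu(W)$.
The supertiles $V$, for all the $W$, are disjoint and lie in $B_{3R}$, so that $\sum_W\nu(W)\leq\eta R^d/(4D_j)$.
Summing over $W$ gives
$$
\sum_{n_j\leq\,\mathrm{level}(u)\,<n_{j+1}}\big|I(u)\cap[R,2R]\big|\;\geq\;\eta R^d-\frac{\eta R^d}2\;=\;\frac{\eta R^d}2.
$$
It remains to sum over $j$ and to average over $r\in[R,2R]$.
\end{proof}

We conclude by cutting and pasting, as in the classical proof that the mirror shift is not sofic (see~\cite{CGPV}).
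Suppose that $\Lambda_{\hat\sigma}$ is sofic, and let $C$ be the set of labeled prototiles given by Lemma~\ref{lem:contacts}.
Apply Lemma~\ref{lem:sphere}.
Call a tile of $T_0$ \emph{inner} if its marked point has norm less than $r$, and \emph{outer} otherwise.
At most $c'R^{d-1}$ tiles have a neighbor of the other kind, with $c'$ independent of $J$.

Let the bits of the tiles $u$ given by the lemma vary, all the others being zero.
We get at least $2^{J\eta R^{d-1}/2}$ lifts; label each of them by $C$ with allowed contacts.
If $J\eta/2>c'\log_2|C|$, two of these labeled tilings agree on all the tiles which have a neighbor of the other kind.
The inner tiles of the first and the outer tiles of the second then form a tiling with allowed contacts, whose projection is in $\Lambda_{\hat\sigma}$.
But the two lifts differ in the bit of some $u$, one copy of which is inner and the other outer.
This contradicts Lemma~\ref{lem:copies}.

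\section{On the hypotheses}\label{sec:hypotheses}

We end with criteria for our two hypotheses, which show in particular that they follow from those of~\cite{FO}.
There, $\sigma$ is called \emph{consistent} if any tiling partitioned into macro-tiles which match along their macro-facets has a preimage, for this partition.

\begin{proposition}
A combinatorial substitution is unfolded if its macro-facets cover the boundaries of its macro-tiles, or if it is consistent, or if $d=2$.
\end{proposition}

\begin{proof}
It suffices to bound the distance between the parents of adjacent tiles.
In the first case these parents are equal or adjacent.
In the second, if there were no bound, the limit argument of the first obstruction would give a tiling by macro-tiles which is not connected through macro-facets, hence has no preimage.

Let $d=2$, and let $u,v\in T'$ have adjacent macro-tiles.
The adjacency graph of $T'$, with an extra edge $uv$, is a minor of the adjacency graph of $T$, so it is planar.
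Fix a plane drawing of $K_5$ minus an edge, in which vertices are open discs and edges are thin open strips.
Each strip overlaps the two discs it joins, and any other two of these regions are at a positive distance.
If $u$ and $v$ are far enough apart, there is a similar copy of the drawing in which the two unjoined discs meet $u$ and $v$, and all these distances exceed $\delta$.
The tiles which meet a region are connected by chains, and a tile meets two regions only if they overlap.
With the edge $uv$ we get a $K_5$ minor, a contradiction.
\end{proof}

We only need the first two of the four conditions which define a \emph{connecting} substitution in~\cite{FO}.
First, the adjacency graph of each macro-tile contains a subdivided star, with one branch leading to a facet, the \emph{port}, of each macro-facet.
Second, deleting the center and the edges of this star leaves a connected graph, which reaches a non-port facet of each macro-facet.

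\medskip
Iterating $\gamma$ turns each facet of a tile of level $\ell$ into a set of facets of its supertile, which we call a \emph{side}.
A \emph{cut tile} of a supertile is a tile which lies on all the chains joining, inside the supertile, some two given sides.
We write $|V|$ for the number of tiles of $V$.

\begin{proposition}\label{prop:thick}
Each of the following conditions implies that a combinatorial substitution is thick:
\begin{enumerate}
\item $\diam(V)/|V|$ tends to $0$ as $n\to\infty$, uniformly over $n$-supertiles $V$;
\item for some $\ell$, no $\ell$-supertile has a cut tile;
\item the substitution is connecting;
\item there is $\kappa$ such that $|V|\leq\kappa|V'|$ for all supertiles $V,V'$ of equal level and, for some $\ell$, the adjacency graph of an $\ell$-supertile is never a path.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (1); the substitution is then growing.
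Given $\varepsilon>0$, take $k$ such that $\diam(V)\leq\varepsilon|V|$ for all $k$-supertiles, and $R$ larger than their diameters.
For $n$ large, an $n$-supertile which meets $B_R$ leaves $B_{2R}$.
Those of its $k$-supertiles which meet $B_{2R}$ then have total diameter at least $R$, so it has at least $R/\varepsilon$ tiles in $B_{3R}$.
Hence $b(R)\leq c\varepsilon R^{d-1}$, with $c$ as in the proof of Lemma~\ref{lem:sphere}.

\smallskip
We show that (2) implies (1).
Consider a simple chain of at least two tiles in $T_\ell$.
In the union of their supertiles, no single tile meets all the chains from the first supertile to the last.
By Menger's theorem there are two disjoint such chains.
By induction, a chain in $T_{k\ell}$ yields $2^k$ disjoint chains in $T_0$.
Let $D$ bound the diameters of $k\ell$-supertiles.
Joining the $k\ell$-supertiles of two farthest points of an $n$-supertile $V$, with $n\geq k\ell$, we get
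$$
\diam(V)\leq2D+2^{-k}\delta|V|.
$$
Every $\ell$-supertile has at least two tiles, so $|V|$ tends to infinity with $n$, and (1) follows.

\smallskip
We show that (3) implies (2) with $\ell=2$.
Let $t\in T_2$, let $u$ be a child of $t$, and let $z$ be a child of $u$.
Any two macro-facets of the macro-tile of $t$ are joined by two simple chains, one along the star between the ports and one off the star between non-port facets.
These use no common facet.
If one of them avoids $u$, it refines to a chain of $T_0$ which avoids $z$.
Otherwise they cross $u$ through two disjoint pairs of facets.
If $z$ is the center of the macro-tile of $u$, the macro-facets of either pair are joined off the star, avoiding $z$.
If not, $z$ is on at most one branch, so the star joins the macro-facets of one of the pairs while avoiding $z$.
In all cases $z$ is not a cut tile.

\smallskip
We show that (4) implies (1).
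Let $\varepsilon_n\leq1$ be the least number such that any two tiles of any $n$-supertile $V$ are joined in $V$ by a chain of at most $\varepsilon_n|V|$ tiles.
An $(n+\ell)$-supertile $V$ is a union of at most $M^\ell$ $n$-supertiles, where $M$ is the largest size of a macro-tile.
Each of them has at least $|V|/(\kappa M^\ell)$ tiles.
They are indexed by an $\ell$-supertile of the hierarchy $T_n,T_{n+1},\dots$, in which a shortest chain is an induced path and therefore misses a tile.
Hence $\varepsilon_{n+\ell}\leq(1-1/(\kappa M^\ell))\varepsilon_n$.
So $\varepsilon_n$ tends to $0$, while $\diam(V)\leq\delta\varepsilon_n|V|$ for $n$-supertiles.
\end{proof}

For example, the $2\times2$ box satisfies (2) with $\ell=1$, although it is not connecting.
The condition on sizes in (4) holds when all macro-tiles have the same number of tiles and, by the Perron--Frobenius theorem, when the substitution is deterministic and primitive.
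In the plane, such a substitution therefore has a sofic limit set as soon as none of its macro-tiles is a mere path of tiles.
Without a condition on sizes, we do not know the answer to the following purely geometrical question.

\begin{opb}
Let $d\geq2$, and suppose that every $n$-supertile contains a ball whose radius tends to infinity with $n$.
Must the substitution be thick?
\end{opb}

\end{document}
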